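\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\V}{\mathbb V}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\begin{document}
\title[Conformal structures for $(2,n)$-distributions]{Conformal structures for $(2,n)$-distributions via osculating cones of abnormal extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A.~Agrachev and I.~Zelenko obtained Nurowski's conformal structure of a $(2,5)$-distribution from the osculating cones of plane curves attached to abnormal extremals. We extend their construction to rank 2 distributions with five-dimensional cube in every dimension $n\ge5$ and determine exactly when the cones sweep out a quadric. For $n\ge6$ this happens for an explicit infinite-dimensional class of distributions, whose cubes thereby acquire a canonical conformal structure of signature $(3,2)$. No natural construction works for all distributions of such a dimension. We also prove, for all $n$, that the plane curves are conics if and only if the generalized Wilczynski invariants vanish, and that this happens only for the most symmetric distribution.
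\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
P.~Nurowski \cite{nur} found that a distribution with small growth vector $(2,3,5)$ determines a conformal structure of signature $(3,2)$. A.~Agrachev and I.~Zelenko \cite{AZ} gave this structure a geometric explanation. Each abnormal extremal through a point produces a curve in a projective plane, and the osculating cones of these curves fill out the null cone. They asked what takes the place of this structure for other distributions. Later descriptions of Nurowski's structure, such as \cite{CS}, stay in dimension five. In higher dimensions abnormal extremals have led to canonical frames and Cartan connections \cite{DZ,DayZ,DDZ}, but as far as we know the osculating cones have not been studied there.

We treat rank 2 distributions in arbitrary dimension and answer two questions. When do the osculating cones form a quadric? When do the plane curves coincide with their osculating conics?

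\subsection{The main constructions}
Throughout, $D$ is a bracket generating rank 2 distribution on a manifold $M$, with $\dim D^3=5$ at every point, and
$$\dim M=n=m+3\ge5,\qquad d=2m-1.$$
We first recall the objects used in \cite{zelvar,DZ}. The projectivization of $(D^2)^\perp\setminus(D^3)^\perp$ is foliated by abnormal extremals, and the local space of leaves $N$ carries a contact distribution $\Delta$ of rank $2m$. Let $\gamma=\{\lambda(t)\}$ be an extremal and $\lambda=\lambda(0)\in T_q^*M$. The tangent space to the fiber at $\lambda(t)$ and the lift of $D$ at $\lambda(t)$ project to subspaces $V(t)\subset J(t)\subset\Delta(\gamma)$ of dimensions $m-1$ and $m$. The curve $J$ is the \emph{Jacobi curve}; let $J^{(i)}$ be its osculating spaces. The covector $\lambda$ is \emph{regular} if $J^{(m)}(0)=\Delta(\gamma)$, and $D$ has \emph{maximal class} at $q$ if a regular covector over $q$ exists. We use the following theorem of N.~Day and I.~Zelenko \cite[Theorem 1.2]{DayZ}: \emph{$D$ has maximal class at every point where it is equiregular}, that is, near which its small growth vector is constant. Such points form an open dense set.

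Let $C_\lambda\subset D(q)$ be the tangent line to the projection of $\gamma$. Projection to $M$ induces a map $\Pi:\Delta(\gamma)\to\lambda^\perp/C_\lambda$ with kernel $V(0)$. For regular $\lambda$ and small $t\neq0$ put
$$L_\lambda(t)=\Pi V(t)\cap\bigl(D^3(q)\cap\lambda^\perp\bigr)/C_\lambda .$$
We shall see that $L_\lambda$ is a curve in a projective plane, which extends smoothly and without inflection to $t=0$. Let ${\rm Con}(\lambda)\subset D^3(q)\cap\lambda^\perp$ be the cone over its osculating conic at $t=0$. Let $\Xi_q\subset D^3(q)$ be the closure of the union of these cones over all regular $\lambda\in T^*_qM$. For $n=5$ this is the construction of \cite{AZ}.

To compute the cones, choose functions $x,y$ whose differentials are independent on $D$. Let $X_1,X_2$ be the dual basis of $D$, and set
$$X_3=[X_1,X_2],\quad X_4=[X_1,X_3],\quad X_5=[X_2,X_3],\quad u_i=\lambda(X_i).$$
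Parameterize the extremals in $(D^2)^\perp$ so that their projections have velocity $X_\lambda=u_4X_2-u_5X_1$. A dot denotes the derivative along them. In brackets involving $X_\lambda$, the coefficients $u_4,u_5$ are treated as constants. The bundle $K=\ker dx\cap\ker dy$ has the covariant derivative $\nabla(fY)=\dot fY+f[X_\lambda,Y]$ along the trajectory, and $\lambda|_K$ is parallel. Put $v_1=X_3$ and $v_{i+1}=\nabla v_i$, so that $v_2=u_4X_5-u_5X_4$. It turns out that $\lambda$ is regular exactly when $v_1,\dots,v_m$ is a basis of $K\cap\lambda^\perp$. Define functions $a,b,\kappa$, rational on each fiber, by
$$v_{m+1}=a\,v_m+b\,v_{m-1}+\cdots,\qquad \kappa=u_5\lambda([X_3,X_4])-u_4\lambda([X_3,X_5]).$$
Finally, put
\begin{gather}
c=\frac{m^2}{2(m^2-1)},\qquad c'=\frac{(m-1)(4m+1)}{2(4m^2-1)},\qquad \alpha=\frac a{m^2-1},\notag\\
\beta=c'\kappa+\frac{(m-1)(2m-1)\dot a-6mb}{2(4m^2-1)}+(c+c'-1)a^2.\label{beta}
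\end{gather}

\begin{theor}\label{t1}
Let $D$ have maximal class at $q$. Write the vectors of $D^3(q)\cap\lambda^\perp$ as $\sum_{i=1}^5x_iX_i$ with $(x_4,x_5)=s(-u_5,u_4)$. Then ${\rm Con}(\lambda)$ has the equation
\begin{equation}\label{cone}
x_1x_5-x_2x_4+c\,x_3^2+\alpha\,x_3s+\beta s^2=0.
\end{equation}
The set $\Xi_q$ lies in a quadric if and only if, on the fiber over $q$, $\alpha$ is a linear form and $\beta$ is a quadratic form in $(u_4,u_5)$. In that case $\Xi_q$ is a quadratic cone of signature $(3,2)$. For $n=5$ this is always the case.
\end{theor}

The last assertion is Theorem 1 of \cite{AZ}, and by Theorem 2 there the resulting cone is Nurowski's.

For $n\ge6$ the criterion can be solved completely. Let $D_0$ be the distribution of the Monge equation $z'=(y^{(m)})^2$, which is the most symmetric one \cite{DZ,AK}. Its Tanaka symbol $\m_0$ has the basis $X_1,Z_0,\dots,Z_m,X_5$, where $Z_0=X_2$, with nonzero brackets $[X_1,Z_j]=Z_{j+1}$ $(j<m)$ and $[Z_0,Z_1]=X_5$.

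Suppose that $n\ge6$ and $D$ has symbol $\m_0$ everywhere. Choose $x$ so that $[X_2,D^3]\subset D^3$, and put $Z_j=({\rm ad}\,X_1)^jX_2$. Define functions $\mu_j,\nu,I_0$ by
\begin{align*}
[X_2,Z_j]&\equiv\mu_jZ_j \mod Z_1,\dots,Z_{j-1},X_5\qquad(2\le j\le m),\\
[X_2,X_5]&\equiv I_0Z_2+\nu X_5\mod Z_1,
\end{align*}
and let
\begin{multline*}
I_1=\sum_{j=2}^m\bigl(6mj-(m+1)(4m-1)\bigr)\mu_j\\
-(m-1)(4m+1)(2\mu_2-\mu_3)+\tfrac12m(m^2-1)(\nu-\mu_2).
\end{multline*}

\begin{theor}\label{t2}
Let $n\ge6$ and let $D$ be equiregular. Then $\Xi_q$ lies in a quadric for every $q$ if and only if $D$ has symbol $\m_0$ everywhere and $I_0=I_1=0$. In that case the cones $\Xi_q$ define a canonical conformal structure of signature $(3,2)$ on $D^3$.

In particular, for $m\ge3$ the equation $z'=F(x,y,y',\dots,y^{(m)},z)$ with $F_{y^{(m)}y^{(m)}}\ne0$ has this property if and only if $F$ is quadratic in $y^{(m)}$.
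\end{theor}

Equiregularity costs nothing here, because the criterion of Theorem \ref{t1} is a closed condition on points of maximal class.

One might hope that some other construction succeeds for all $D$. Call a rule \emph{natural} if it is local, commutes with diffeomorphisms, and takes smooth families to smooth families.

\begin{theor}\label{t3}
For $n\ge6$ no natural rule assigns a conformal structure on $D^3$, or on $TM$, to all $D$. This remains true if one considers only the equations $z'=F(x,y,\dots,y^{(m)})$ with $F_{y^{(m)}y^{(m)}}\ne0$.
\end{theor}

\subsection{Osculating conics and the Wilczynski invariants}
Near a regular covector, $J$ consists of osculating spaces of a curve $E$ in $\mathbb P\Delta(\gamma)$. The Wilczynski invariants \cite{wil} of the curves $E$ are the \emph{generalized Wilczynski invariants} of $D$. They vanish exactly when each $E$ is an arc of a rational normal curve.

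\begin{theor}\label{t4}
Let $n\ge5$ and let $D$ have maximal class everywhere. The following are equivalent:
\begin{enumerate}
\item[(i)] for every regular $\lambda$ the curve $L_\lambda$ is an arc of a conic;
\item[(ii)] all generalized Wilczynski invariants of $D$ vanish;
\item[(iii)] $D$ is locally equivalent to $D_0$.
\end{enumerate}
\end{theor}

For $n=5$ this is known. The only Wilczynski invariant is then Cartan's quartic \cite{zelcart}, whose vanishing characterizes $D_0$ \cite{cartan}; condition (i) appears in \cite[Section 4]{Ag}. For $n\ge6$, B.~Doubrov and I.~Zelenko \cite{DZvar} proved that (ii) implies (iii) for the equations $z'=F(x,y,\dots,y^{(m)})$. To our knowledge the general case has remained open.

Theorem \ref{t1} is proved in Section 2. Section 3 treats nilpotent groups and is the common core of Theorems \ref{t2} and \ref{t4}. The proofs of Theorems \ref{t2}--\ref{t4} occupy Sections 4 and 5, and the Appendix contains computations with binary forms.

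\section{Proof of Theorem \ref{t1}}

\subsection{Preliminaries}
Let $\cL=\partial^{2m}+\varrho\,\partial^{2m-2}+\cdots$ be a self-adjoint operator in the variable $t$. Let $k_0,k_1$ solve
\begin{equation}\label{hill}
\ddot k+\tbinom{2m+1}{3}^{-1}\varrho\,k=0,\qquad (k_0,\dot k_0,k_1,\dot k_1)(0)=(1,0,0,1).
\end{equation}
The substitution $\tau=k_1/k_0$, $\eta=k_0^{d}\,\tilde\eta(\tau)$ brings $\cL\eta=0$ to the Laguerre--Forsyth form \cite{wil}
\begin{equation}\label{LF}
\tilde\eta^{(2m)}+\sum_{j\le m-2}(\rho_j\tilde\eta^{(j)})^{(j)}=0.
\end{equation}
The Wilczynski invariants vanish if and only if all $\rho_j$ do, that is, if and only if $\cL$ is the $d$-th symmetric power of the operator in \eqref{hill}.

\begin{lemma}\label{conic}
For small $t\ne0$ the solutions of $\cL\eta=0$ that vanish to order at least $m-2$ at $0$ and at least $m+1$ at $t$ form a line. Put $e_i=\eta^{(m-i)}(0)$. The plane curve $t\mapsto(e_0:e_1:e_2)$ extends smoothly and without inflection to $t=0$, and its osculating conic there is
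$$c\,e_1^2-e_0e_2-c'\varrho(0)e_2^2=0.$$
\end{lemma}

\begin{proof}
Suppose first that the equation has the form \eqref{LF}. In the variable $\xi=\tau/t$ it differs from $\eta^{(2m)}=0$ by $O(t^4)$ on $[0,1]$. The $2m-1$ boundary conditions are independent on polynomials of degree at most $d$. So the solution is unique up to a factor, is smooth in $t$, and equals
\begin{equation}\label{eta0}
\eta_0(\xi)+O(t^4),\qquad \eta_0=\xi^{m-2}(1-\xi)^{m+1}.
\end{equation}
Hence $e_1/e_2=-(m^2-1)t^{-1}(1+O(t^4))$ and $e_0/e_2=\frac12m^2(m^2-1)t^{-2}(1+O(t^4))$. It follows that $e_1/e_0$ is a local parameter on the curve and that $e_2/e_0-c(e_1/e_0)^2=O(t^6)$. This proves the lemma in this case.

In general, $\tau=t+O(t^3)$ and
$$k_0^d\tau^{m-2}=t^{m-2}\Bigl(1-\tfrac{4m+1}6\tbinom{2m+1}3^{-1}\varrho(0)t^2+O(t^3)\Bigr).$$
Thus $\tilde e_2=e_2$, $\tilde e_1=e_1$ and $\tilde e_0=e_0+c'\varrho(0)e_2$.
\end{proof}

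\subsection{The Jacobi equation}
A unimodular linear change of $(x,y)$ alters neither $X_3$, nor $X_\lambda$, nor $x_1x_5-x_2x_4$. So we may assume that $g:=-u_5\neq0$. Then $\dot x=g$, and the trajectory lies over a graph $y=y_*(x)$. Complete $x,y$ by coordinates $z\in\R^{m+1}$ that are constant along $X_2$ and, on the hypersurface $y=y_*(x)$, along $X_1+y_*'X_2$. Then
$$X_2=\partial_y,\quad X_1=\partial_x+f\cdot\partial_z,\quad f(x,y_*(x),z)=0,\quad X_3=-f_y,\quad X_5=-f_{yy}.$$
The abnormal extremals are the solutions of the Hamiltonian system with time $x$ and Hamiltonian $H=p\cdot f$, subject to $H_y=0$. Along $\gamma$ the covector $p$ is constant, $\nabla=d/dt$, and $H_{yy}=g$.

Put $v=v_1$ and $r=H_{yz}=-p\cdot\partial_zX_3$. The variations $w=\delta z$, $\hat p=\delta p$, $\vf=g\,\delta y$ at fixed $x$ satisfy
\begin{equation}\label{jac}
\dot w=-\vf v,\qquad \dot{\hat p}=-\vf r,\qquad \vf=\hat p\cdot v-r\cdot w.
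\end{equation}
The space $\Delta(\gamma)$ consists of the solutions with $w\in U=p^\perp$ and $\hat p\in U^*$. In these terms
$$J(t)=\{w(t)=0\},\qquad V(t)=\{w(t)=0,\ \vf(t)=0\},\qquad \Pi=g^{-1}\vf(0)X_2+w(0).$$
Differentiating sections of $J$, we see that $J^{(i)}(t)$ is given by $w(t)\in{\rm span}(v_1,\dots,v_i)$. This proves the regularity criterion stated in 1.2. It also shows that the velocity of $J$ never vanishes.

Let $\lambda$ be regular. Write $w=\sum z_iv_i$ and $\eta=(-1)^mz_m$. The first equation in \eqref{jac} gives successively
\begin{equation}\label{flatout}
z_2=\eta^{(m-2)}+\cdots,\qquad z_1=-\eta^{(m-1)}-a\eta^{(m-2)}+\cdots,\qquad \vf=P\eta.
\end{equation}
Here $(-1)^mP^*=\partial^m-a\partial^{m-1}-b\partial^{m-2}-\cdots$ is the operator that annihilates the components of $v(t)$. Thus $P=\partial^m+a\partial^{m-1}+p_2\partial^{m-2}+\cdots$ with $p_2=(m-1)\dot a-b$.

System \eqref{jac} is the Euler--Lagrange system of $\int(\vf^2+2\vf\,r\cdot w)\,dt$ under the constraint $\dot w=-\vf v$. To leading order $\vf=-\dot z_1$ and $z_1=-\dot z_2$. Hence, modulo total derivatives and terms of total order less than $2m-2$ in $\eta$,
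$$2\vf\,r\cdot w\equiv\bigl((r\cdot v_1)^{\textstyle\cdot}-2r\cdot v_2\bigr)z_1^2=(\dot r\cdot v-r\cdot\dot v)z_1^2=\kappa z_1^2.$$
Therefore $\eta$ identifies $\Delta(\gamma)$ with the kernel of a self-adjoint operator
\begin{equation}\label{L}
\cL=(-1)^mP^*P-\kappa\,\partial^{2m-2}+\cdots,\qquad \varrho=2p_2+\dot a-a^2-\kappa.
\end{equation}
If $r=0$, then $\cL=(-1)^mP^*P$ exactly. The spaces $V(t)$, $J^{(i)}(t)$ and $E(t)$ consist of the solutions vanishing at $t$ to order at least $m+1$, $m-i$ and $d$, respectively.

\subsection{Algebraic structure of the set $\Xi_q$}
The image under $\Pi$ of a solution lies in $D^3/C_\lambda$ exactly when $w(0)\in{\rm span}(v_1,v_2)$. So $L_\lambda$ is the curve of Lemma \ref{conic}. By \eqref{flatout},
$$z_2=e_2,\qquad z_1=-e_1-ae_2,\qquad \vf=e_0+ae_1+p_2e_2.$$
Its osculating conic is therefore
$$cz_1^2-\vf z_2+(2c-1)a\,z_1z_2+\bigl((c-1)a^2+p_2-c'\varrho\bigr)z_2^2=0.$$
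Since $x_3=z_1$, $s=z_2$ and $x_1x_5-x_2x_4=-\vf z_2$, substitution of \eqref{L} gives \eqref{cone}.

Let $Q\neq0$ be a quadratic form vanishing on $\Xi_q$. Its restriction to $D^3\cap\lambda^\perp$ is a multiple of the left side of \eqref{cone}, because the latter is indefinite of rank 3. The factor is $Q(X_3)/c$, so it does not depend on $\lambda$. It is nonzero, since the regular covectors give infinitely many hyperplanes of $D^3(q)$. Normalizing it to 1, we get $\alpha=2Q(X_3,v_2)$ and $\beta=Q(v_2)$, as required.

Conversely, if $\alpha$ and $\beta$ are forms in $(u_4,u_5)$ of degrees 1 and 2, all the cones \eqref{cone} are hyperplane sections of
$$x_1x_5-x_2x_4+cx_3^2+x_3\,\alpha(x_5,-x_4)+\beta(x_5,-x_4)=0.$$
This form has signature $(3,2)$. All but finitely many ratios $u_4:u_5$ occur, so the sections are dense in the quadric.

If $n=5$, then $v_3$ is a quadratic polynomial in $(u_4,u_5)$ annihilated by $\lambda$. Its $(X_4,X_5)$-part is thus a polynomial multiple of $v_2$. So $a$ is linear and $b,\dot a,\kappa$ are quadratic. Theorem \ref{t1} is proved.

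\section{Reduction to the Tanaka symbol}

In this section $m\ge3$. We use the standard nilpotent approximation (cf.\ \cite{Bel}) in the following form. Let a frame $E_i$ have positive weights $w_i$, such that $[E_i,E_j]$ involves only those $E_k$ with $w_k\le w_i+w_j$. In the exponential coordinates of the frame centered at $q$, let $\delta_\eps$ multiply the $i$-th coordinate by $\eps^{w_i}$. Then the frames $\eps^{w_i}\delta_\eps^*E_i$ converge in $C^\infty$ to a left-invariant frame on a nilpotent group. Its structure constants are the values at $q$ of the structure functions with $w_k=w_i+w_j$. Indeed, the structure functions converge, and they determine the dual coframe through a linear differential equation along rays.

The next lemma is in the spirit of the study of weight jumps in \cite{zelvar}.

\begin{lemma}\label{jump}
Suppose that $\lambda(t)$ is regular for small $t>0$, with vanishing Wilczynski invariants. Then $\lambda(0)$ is regular. The same holds for complex extremals.
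\end{lemma}

\begin{proof}
For $t>0$, $J(t)$ lies on the closed embedded curve $\Gamma$ formed by the $m$-dimensional osculating spaces of one rational normal curve. Since $\dot J(0)\ne0$, the map $J$ is an immersion into $\Gamma$ up to $t=0$. So its osculating spaces at $0$ are those of $\Gamma$.
\end{proof}

\begin{prop}\label{symbol}
Let $D$ be equiregular near $q$. Suppose that either $\Xi_q$ lies in a quadric, or the generalized Wilczynski invariants vanish near $q$. Then the symbol of $D$ at $q$ is $\m_0$.
\end{prop}

\begin{proof}
Let $\m=\m_1\oplus\m_2\oplus\cdots$ be the symbol and $\m'=[\m,\m]$. By \cite{DayZ} the corresponding left-invariant distribution has maximal class. So either hypothesis passes to it under the nilpotent approximation; for the first, use the criterion of Theorem \ref{t1}. Give $\lambda(Y)$ the weight $k$ for $Y\in\m_k$. Then $\alpha$ and $\beta$ are homogeneous of weights 4 and 8, whereas $u_4,u_5$ have weight 3. Thus on the group one of the following holds:
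$$\text{(Q)}\ \ \alpha=\beta=0;\qquad\qquad\text{(W)}\ \ \text{the Wilczynski invariants vanish}.$$
These are rational identities, so we may use complex covectors and bases.

\emph{Step 1: for every $\mu\in\m_4^*$ the symmetric form $B_\mu(X,Y)=\mu([X,[Y,X_3]])$ on $\m_1$ is degenerate.}

Otherwise, choose a complex null basis $X_1,X_2$ and scale $\mu$ so that $B_\mu(X_1,X_2)=1$. Let $\lambda_0$ have $u_4=u_5=1$, equal $\mu$ on $\m_4$, and vanish in the other degrees. Along its extremal $u_4=e^t$ and $u_5=e^{-t}$. Choose $\lambda_\eps=\lambda_0+\eps\lambda'$ regular for small $\eps\ne0$, and let $h_\eps(t)$ be its trajectory from the identity.

In 2.2 take for $z$ the coordinates given by $\exp(z)h_\eps(t)$, $z\in\m'$. Then
$$v(t)={\rm Ad}_{h_\eps(t)}X_3,\qquad r\cdot w=-\tfrac12\lambda_\eps([w,v]).$$
Since $[\m',\m']$ lies in degrees at least 5, we have $r=O(\eps)$. For $\eps=0$,
$$v=X_3+(e^{-t}-1)X_4+(e^t-1)X_5+(\text{terms of degree}\ge4).$$

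All Taylor coefficients in $\eps$ of $v$ belong to $\mathcal R=\mathbb C[t,e^t,e^{-t}]$. Indeed, at each order in $\eps$ the components of $\lambda(t)$ of degree at least 4 are found by quadratures, from the top degree down. Then $(u_4,u_5)$ is found from an inhomogeneous system with matrix ${\rm diag}(1,-1)$. Finally, $v$ is an iterated integral of $u_4,u_5$.

Identify $U$ with $\m'/\mathbb CX_5$. The $m$ components of $v$ are independent for $\eps\neq0$, and at $\eps=0$ their span contains $e^{\pm t}$. If they are dependent at $\eps=0$, make a constant linear change so that one of them vanishes there, and divide it by $\eps$. This substitution in \eqref{jac} keeps $r=O(\eps)$, does not shrink the span at $\eps=0$, and lowers the order in $\eps$ of the Wronskian. After finitely many steps the components at $\eps=0$ span an $m$-dimensional space $\Psi\subset\mathcal R$ containing $e^{\pm t}$. Away from the zeros of its Wronskian,
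$$P\to P_0,\qquad \kappa\to0,\qquad \cL\to(-1)^mP_0^*P_0\qquad(\eps\to0),$$
where $\ker P_0^*=\Psi$.

Take a basis of $\Psi$ beginning with $e^t,e^{-t}$, and let $W_i\in\mathcal R$ be the Wronskian of its first $i$ elements, with $W_0=1$. Then
$$(-1)^mP_0^*=(\partial-s_m)\cdots(\partial-s_1),\qquad s_i=\dot W_i/W_i-\dot W_{i-1}/W_{i-1}.$$
As $t\to+\infty$, each $s_i$ tends to an integer $k_i$ and its derivatives tend to zero. Moreover $k_1=1$ and $k_2=-1$.

In case (Q), formula \eqref{beta} shows that $a=0$ and that $b$ is a constant multiple of $\kappa$. So the coefficients of $\partial^{m-1}$ and $\partial^{m-2}$ in $P_0^*$ vanish. Letting $t\to+\infty$ gives $\sum k_i=\sum_{i<j}k_ik_j=0$. Hence $\sum k_i^2=0$, which is false.

In case (W), the limit $\prod(\partial^2-k_i^2)$ of $(-1)^mP_0^*P_0$ is a symmetric power of an operator $\partial^2+{\rm const}$. Its characteristic roots therefore form an arithmetic progression with sum zero. But 1 is a multiple root, so this is impossible too.

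\emph{Step 2.} The map $\mu\mapsto B_\mu$ is injective, and a linear space of degenerate binary quadratic forms has dimension at most one. So $\dim\m_4=1$. Choose $X_2$ in the kernel of the corresponding form. Then $[X_2,X_4]=0$ and $X_5$ is central, so $u_5$ is constant along extremals.

Work on the complex affine space $u_5=-1$, where $X_\lambda=X_1+uX_2$ with $u=u_4$. Let $W$ be the determinant of $v_1,\dots,v_m$ in $\m'/\mathbb CX_5$. It is a nonzero polynomial, and $\dot W=aW$ because ${\rm ad}\,X_\lambda$ is traceless.

In case (Q), $a=0$. In case (W), Lemma \ref{jump} shows that the hypersurface $W=0$ is invariant under the flow. Each irreducible factor of $W$ then divides its own derivative, so $a$ is a polynomial. Now give $\lambda(Y)$ the weight $k-3$ for $Y\in\m_k$. Then $a$ has weight 1, and the only coordinates of weights 0 and 1 are $u$ and $\dot u=\lambda([X_1,X_4])$. In both cases, therefore,
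\begin{equation}\label{darb}
\dot W=f(u)\,\dot u\,W\quad\text{for some polynomial }f.
\end{equation}

For $i\ge2$, $v_i$ equals $u^{(i-2)}X_5$ plus a polynomial in $u,\dots,u^{(i-3)}$. Hence $W$ is a polynomial in $u,\dots,u^{(m-3)}$. The functions $u,\dots,u^{(m-2)}$ are independent. Indeed, any values of them with $W\ne0$ are realized by the covector annihilating the corresponding vectors $v_1,\dots,v_m$.

If the highest derivative in $W$ were $u^{(j)}$ with $j\ge1$, only the left side of \eqref{darb} would contain $u^{(j+1)}$. So $W=W(u)$ and $W'=fW$, which forces $W$ to be constant.

Set all derivatives of $u$ equal to zero. Then $v_i=({\rm ad}(X_1+uX_2))^{i-1}X_3$. For $u=0$ we find that $Z_1,\dots,Z_m,X_5$ is a basis of $\m'$. Consequently $[X_2,Z_j]=\epsilon_jZ_{j+1}$ for $2\le j<m$, and $W$ is proportional to $\prod(1+\epsilon_ju)^{m-j}$. So all $\epsilon_j$ vanish. The generators $X_1,X_2$ thus act on $\m$ as they do on $\m_0$, and $\m\cong\m_0$.
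\end{proof}

\section{Proofs of Theorems \ref{t2} and \ref{t3}}

\subsection{The cones in terms of the structural functions}
By Proposition \ref{symbol}, in proving Theorem \ref{t2} we may assume that $D$ has symbol $\m_0$. For $j\ge2$ let $K_j={\rm span}(Z_1,\dots,Z_j,X_5)=K\cap D^{j+1}$. Then $[X_2,K_j]\subset K_j$, and the Jacobi identity gives $[X_1,X_5]=[X_2,Z_2]\in K_2$ and
\begin{equation}\label{br}
[Z_1,Z_2]\equiv(\mu_2-\mu_3)Z_3,\qquad [Z_1,X_5]\equiv I_0Z_3\mod K_2.
\end{equation}

Recall that $g=-u_5$. Below, an asterisk stands for a function on $M$. We have
\begin{equation}\label{gdot}
\dot g=-I_0u_4^2+(\nu-\mu_2)u_4g+*\,g^2.
\end{equation}
For $g\ne0$ the vectors $Y_j=g^{j-1}Z_j+g^{j-2}\lambda(Z_j)X_5$, $1\le j\le m$, form a basis of $K\cap\lambda^\perp$, and $Y_1=v_1$. Computing modulo $X_5$, and setting $Y_{m+1}=0$ and $\mu_1=0$, we obtain
\begin{gather*}
\nabla Y_j=Y_{j+1}+\theta_jY_j+f_jY_{j-1}+\cdots,\\
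\theta_j=(j-1)\dot g/g+\mu_ju_4+\delta_{j2}(\mu_2u_4+I_0u_4^2/g)+*\,g .
\end{gather*}
In particular, all covectors with $g\ne0$ are regular.

Write $v_j=Y_j+A_jY_{j-1}+B_jY_{j-2}+\cdots$. Then
$$A_{j+1}=A_j+\theta_j,\qquad B_{j+1}=B_j+\dot A_j+A_j\theta_{j-1}+f_j,$$
and $a=A_{m+1}$, $b=B_{m+1}-aA_m$. Hence
$$a=\sum_j\theta_j=\Bigl(1-\tbinom m2\Bigr)I_0\,u_4^2/g+*\,u_4+*\,g.$$
As $m\ge3$, the function $\alpha$ is linear in $(u_4,u_5)$ if and only if $I_0=0$.

Assume that $I_0=0$. Put $u_6=\lambda(Z_3)$, and let $\equiv$ denote equality modulo quadratic forms in $(u_4,u_5)$. Then $\dot u_4\equiv gu_6$, $\dot g\equiv0$, $f_3\equiv\mu_2gu_6$, and $f_j\equiv0$ for $j\ne3$. It follows that
$$\dot\theta_j\equiv\theta_j'\,gu_6,\qquad \theta_j'=\mu_j+\delta_{j2}\mu_2+(j-1)(\nu-\mu_2).$$
The recursion and \eqref{br} now give
$$\dot a\equiv\sum_j\theta'_j\,gu_6,\qquad b\equiv\Bigl(\mu_2+\sum_j(m-j)\theta_j'\Bigr)gu_6,\qquad\kappa\equiv(\mu_3-\mu_2)gu_6.$$
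Put $w_j=(m-1)(2m-1)-6m(m-j)=6mj-(m+1)(4m-1)$. Then
$$\sum_{j=1}^m(j-1)w_j=\tfrac12m(m^2-1),\qquad w_2-6m=-(m-1)(4m+1).$$
Substitution in \eqref{beta} yields $2(4m^2-1)\beta\equiv I_1\,gu_6$. By Theorem \ref{t1}, this proves the first part of Theorem \ref{t2}.

For a Monge equation write $y_j=y^{(j)}$ and use the functions $x$ and $y_m$. Then $X_1$ is the total derivative, $X_2=\partial_{y_m}$, $X_5=-F_{y_my_m}\partial_z$, and $Z_j\equiv(-1)^j\partial_{y_{m-j}}$ modulo $\partial_z$. So the symbol is $\m_0$, $I_0=\mu_j=0$, and
$$I_1=\tfrac12m(m^2-1)F_{y_my_my_m}/F_{y_my_m}.$$
Theorem \ref{t2} is proved.

\subsection{Proof of Theorem \ref{t3}}
For $m\ge3$ the symmetries $y\mapsto y+kx^d$ of $D_0$ fix the origin. They act on the tangent space there by the transvections $z\mapsto z+{\rm const}\cdot k\,y_0$. A nontrivial transvection preserves no conformal structure. This settles the case of $TM$.

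Suppose that a natural rule assigns a conformal class $Q_F$ on $D^3$ to each $F$. For $F_0=y_m^2$, the cube at the origin has coordinates $x,y_{m-2},y_{m-1},y_m,z$. Nondegeneracy and invariance under the scalings of $x$ and $y$ force $Q_{F_0}$ to be a combination of $xz$, $y_{m-2}y_m$ and $y_{m-1}^2$ with nonzero coefficients. The M\"obius symmetries fixing $x=0$ act linearly, to first order, by
$$y_{m-1}\mapsto y_{m-1}+k(m^2-1)y_{m-2},\qquad y_m\mapsto y_m+km^2y_{m-1}.$$
So $Q_{F_0}|_{z=0}$ is proportional to $cy_{m-1}^2-y_{m-2}y_m$.

Now take any $F$ and a regular $\lambda$. The extremal of $\lambda$ is the lift of a solution of the Euler--Lagrange equation \cite{DZvar}. Subtract this solution from $y$, apply the Laguerre--Forsyth substitution to the linearized equation, and absorb total derivatives and a constant factor in $z$. We obtain $q=0$, $\lambda=dz$ and
$$F=y_m^2+\sum_{j\le m-2}\pm\rho_j(x)y_j^2+O\bigl(|(y_0,\dots,y_m)|^3\bigr).$$
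By Lemma \ref{conic}, ${\rm Con}(\lambda)$ is given by $z=0$ and $cy_{m-1}^2=y_{m-2}y_m$.

The scaling $(x,y,z)\mapsto(\eps x,\eps^{m+4}y,\eps^9z)$ turns $F$ into $F_\eps=F_0+\eps^4G_\eps$, with $G_\eps$ smooth in $\eps$. Normalize the coefficient of $y_{m-1}^2$ in the quadratic forms. Smoothness of the rule on the two-parameter family $F_0+sG_\eps$ gives $Q_{F_\eps}=Q_{F_0}+O(\eps^4)$ at the origin. On the other hand, each coefficient of $Q_{F_\eps}|_{z=0}$ is the corresponding coefficient of $Q_F$ times $\eps^k$ with $k\le2$. Hence $Q_F|_{z=0}=Q_{F_0}|_{z=0}$.

Thus $Q_F$ vanishes on every cone ${\rm Con}(\lambda)$. If $F_{y_my_my_m}\neq0$, this contradicts Theorem \ref{t2}.

\section{Proof of Theorem \ref{t4}}

For $D_0$ and $u_5\neq0$ we have $v_{m+1}=0$ and $r=0$, so $\cL=\partial^{2m}$. Thus (iii) implies (i); for $m=2$ the covectors with $u_5=0$ are covered by continuity.

\subsection{Conics and the Wilczynski invariants}
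Assume (i), and suppose that in \eqref{LF} some $\rho_j$ is not identically zero. Take the largest such $j$, and move the base point so that $\rho_j(0)\ne0$. Put $\eps=\rho_j(0)t^{2m-2j}$. The solution \eqref{eta0} is then $\eta_0+\eps\eta_1+o(\eps)$, where $\eta_1^{(2m)}=-\eta_0^{(2j)}$ and $\eta_1$ satisfies the same boundary conditions.

Since $L_\lambda$ coincides with its osculating conic, the triple $(e_0,e_1,e_2)$ of $\eta_1$ lies on the tangent line to that conic at $\eta_0$. This line is spanned by the triples of $\eta_0$ and $\xi^{m-2}(1-\xi)^m$.

Put $f=\xi^{m-1}(1-\xi)^m$. Consider the functional $\int_0^1f\eta^{(2m)}d\xi$ on functions vanishing to order at least $m-2$ at 0 and at least $m$ at 1. Integration by parts shows that it depends only on $(e_0,e_1,e_2)$. It vanishes on the two polynomials above, and hence on $\eta_1$. Therefore $\int_0^1f^{(j)}\eta_0^{(j)}d\xi=0$. However, $(m+1)f=(2m-1)\xi\eta_0-\xi^2\eta_0'$, and one more integration by parts gives
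$$(m+1)\int_0^1f^{(j)}\eta_0^{(j)}d\xi=2(m-j)\int_0^1\xi\bigl(\eta_0^{(j)}\bigr)^2d\xi>0.$$
This contradiction proves (ii).

\subsection{A connection on the space of extremals}
From now on assume (ii). In view of \cite{cartan,zelcart} we may suppose that $m\ge3$, so that $d\ge5$.

On the equiregular set the symbol is $\m_0$, by Proposition \ref{symbol}. There the covectors with $g=0$ are not regular, because $v_1,v_2,v_3$ then lie in the plane $K_2\cap\lambda^\perp$. If $I_0\ne0$, extremals cross the hypersurface $g=0$ transversally by \eqref{gdot}, contrary to Lemma \ref{jump}. So $I_0=0$.

Let $\V$ be the space of polynomials in $\xi$ of degree at most $d$, regarded as binary forms, with basis $f_i=\xi^i/i!$ and invariant symplectic form $\omega$. Let $G\subset GL(\V)$ be the image of $GL_2(\R)$, and write $S^w$ for the module of binary forms of degree $w$. The rational normal curves containing the curves $E$ define a principal $G$-bundle $\mathcal P\to N$ of frames $\V\to\Delta$.

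A principal connection and a line field transversal to $\Delta$ give horizontal vector fields $e(\ba)$, $\ba\in\V$, and $\mathbf n$ on $\mathcal P$. They satisfy
$$[e(\ba),e(\bb)]=\omega(\ba,\bb)\,\mathbf n+e(T(\ba,\bb))+R(\ba,\bb)^*,$$
where the star denotes the fundamental field of an element of $\mathfrak{gl}_2$.

We normalize these choices in the usual way, going back to Tanaka \cite{tan}. A change of them alters $T$ by an element of the image of the injective map in Lemma \ref{alg}(a). Require that $T$ lie in a fixed $G$-invariant complement to this image. This determines the fields $e(\ba)$ and the transversal. Require also that the $\omega$-trace of $R$ vanish, which determines $\mathbf n$. The tensors $T$, $R$ and $T'=\{e(\ba)T\}$ are now canonical. A scalar $k\in G$ multiplies them by $k^s$, where $s=1,2,2$, respectively.

\begin{lemma}\label{weights}
Over an extremal that meets the equiregular set, every component of type $S^w$ with $w\ge2s$ of $T$, $R$ or $T'$ vanishes.
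\end{lemma}

\begin{proof}
Let $\lambda$ be a point of the extremal over an equiregular point $q$. Choose $y$ constant along its trajectory. Then $X_1$ is tangent to the trajectory, and $\lambda(Z_j)=0$ for all $j$.

Give $X_1$, $Z_j$ and $X_5$ the weights $2$, $2j+1$ and $4$. The relations of 4.1, together with $I_0=0$, show that ${\rm ad}\,X_1$ and ${\rm ad}\,X_2$ raise weights by at most 2 and 1. Their parts of exactly this weight are the same as in $\m_0$. The other fields of the frame are brackets of $X_1,X_2$, so the nilpotent approximation applies with these weights. It gives $D_\eps=\delta_\eps^*D\to D_0$, and $\delta_\eps$ preserves the line of $\lambda$.

For $D_0$ the symmetry $(y,z)\mapsto(ky,k^2z)$ fixes the extremal of $\lambda$ and acts on $\Delta$ as a scalar. So $T,R,T'$ vanish there. Choose frames of $D_\eps$ at $\lambda$ in which $J^{(i)}$ consists of the polynomials divisible by $\xi^{m-i}$, and which converge as $\eps\to0$. In these frames the tensors tend to zero.

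The images of these frames under $\delta_\eps$ are frames of $D$ with one and the same flag. Their vectors $f_m$ and $f_{m-1}$ represent multiples of $X_2$ and $X_3$ in the successive quotients, of exact orders $\eps$ and $\eps^3$. So they differ from a fixed frame by triangular elements of $G$ whose diagonal entry at $f_i$ has exact order $\eps^{2+d-2i}$.

A component of type $S^w$ is a binary form of degree $w$. Consider its value at the point of the projective line that corresponds to the flag. Unipotent triangular elements do not change this value, and the diagonal part multiplies it by a factor of exact order $\eps^{2s-w}$. The product tends to zero, so for $w\ge2s$ the value is zero. As $\lambda$ runs over an arc of the extremal, we find that the binary form has infinitely many zeros.
\end{proof}

\subsection{Vanishing of the curvature}
By density, Lemma \ref{weights} holds on all of $\mathcal P$. Only odd types occur in $\Lambda^2\V^*\otimes\V$, so $T$ is of type $S^1$. Then $T'$ has types $S^{d\pm1}$, and $d-1\ge4$, so $T'=0$.

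The $\omega$-trace-free part of $\Lambda^2\V$ is $S^4\oplus S^8\oplus\cdots$. Hence $R$ lies in the summand $S^2\subset S^4\otimes\mathfrak{sl}_2$. In other words,
$$R(\ba,\bb)=R_A(\ba,\bb):=A\,(\ba,\bb)_{d-2}.$$
Here $(\ba,\bb)_{d-2}$ is the transvectant, a binary quartic; $A$ is a homogeneous second order operator with constant coefficients; and binary quadrics are identified with $\mathfrak{sl}_2$.

Since $T'=0$, applying $[e(\ba),e(\bb)]$ to $T$ shows that $R(\ba,\bb)$ annihilates $T$ whenever $\omega(\ba,\bb)=0$. If $A\ne0$, these values of $R$ span $\mathfrak{sl}_2$, and so $T=0$. Thus at each point of $\mathcal P$ one of $T$ and $R$ vanishes.

For $\ba,\bb,\bc$ spanning an isotropic subspace, the Jacobi identity for the fields $e$ gives
$$\sum_{\rm cyc}\bigl(T(T(\ba,\bb),\bc)+R(\ba,\bb)\bc\bigr)=0.$$
By parts (b) and (c) of Lemma \ref{alg}, both $T$ and $R$ vanish. Now $[e(\ba),e(\bb)]=\omega(\ba,\bb)\mathbf n$, and the Jacobi identity gives $[\mathbf n,e(\bc)]=0$.

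The canonical frame on $\mathcal P$ therefore has constant structure functions, the same as for $D_0$. So there is a local contact diffeomorphism from $N$ to the space of extremals of $D_0$ that preserves the rational normal curves and takes any given frame to any given frame.

The map $\lambda\mapsto(\gamma,E(\lambda))$ locally identifies the set of regular lines in $(D^2)^\perp$ with the bundle of rational normal curves over $N$. On this bundle the lift of $D$ is the preimage of the $m$-dimensional osculating spaces. The fibers over $M$ are the leaves of the Cauchy characteristic of that lift. Hence the diffeomorphism descends to a local equivalence of $D$ and $D_0$. Theorem \ref{t4} is proved.

\section{Appendix}

Let $m\ge3$ and let $\V$ be as in 5.2. The form $\omega(f_i,f_j)$ is nonzero exactly when $i+j=d$. Up to a constant factor the transvectants are
$$(\ba,\bb)_k=\sum_{l=0}^k(-1)^l\binom kl(d-k+l)!\,(d-l)!\;\ba^{(k-l)}\bb^{(l)}.$$

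\begin{lemma}\label{alg}
\begin{enumerate}
\item[(a)] The map sending $(\Phi,\bc)\in(\V^*\otimes\mathfrak{gl}_2)\oplus\V$ to the tensor $\Phi(\ba)\bb-\Phi(\bb)\ba+\omega(\ba,\bb)\bc$ is injective.
\item[(b)] If $\sum_{\rm cyc}R_A(\ba,\bb)\bc=0$ for all isotropic triples, then $A=0$.
\item[(c)] If $T\in\Lambda^2\V^*\otimes\V$ is of type $S^1$ and $\sum_{\rm cyc}T(T(\ba,\bb),\bc)=0$ for all isotropic triples, then $T=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The source contains only the types $S^d$ and $S^{d\pm2}$. So a nonzero kernel would contain an extreme weight vector with $\Phi(f_j)=0$ for $j\ge3$. For $i\le2$ the weight vector $\Phi(f_i)\in\mathfrak{gl}_2$ then kills those of $f_3,f_4,f_5$ that differ from $f_{d-i}$, and there are at least two of them. A nonzero weight vector of $\mathfrak{gl}_2$ kills at most one $f_j$. So $\Phi=0$, and then $\bc=0$.

(b) The admissible $A$ form a submodule of the irreducible module $S^2$, so it suffices to exhibit one $A$ that fails. Let $\zeta$ be the second homogeneous variable, and take $A=\partial_\zeta^2$ and the isotropic triple $f_0,f_{d-1},f_2$. The transvectant $(f_0,f_{d-1})_{d-2}$ is a nonzero multiple of $\xi\zeta^3$, while $(f_{d-1},f_2)_{d-2}\in\R\xi^3\zeta$ and $(f_2,f_0)_{d-2}=0$. The quadric $\xi\zeta$ acts as a nonzero multiple of $2\xi\partial_\xi-d$. So the cyclic sum is a nonzero multiple of $(4-d)f_2\ne0$.

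(c) We have $\Lambda^2\V=S^0\oplus S^4\oplus\dots\oplus S^{2d-2}$, and exactly one of $d\pm1$ is divisible by 4. So $S^1$ occurs once in $\Lambda^2\V^*\otimes\V$. A nonzero $T$ of this type is therefore conjugate under $G$ to a multiple of $(\ba,\bb)_m$ if $m$ is odd, and of $\frac d{d\xi}(\ba,\bb)_{m-1}$ if $m$ is even. After scaling, $T(\ba,\bb)=\sum\tau_l\,\ba^{(m-l)}\bb^{(l)}$ with $\tau_0=1$ and
$$(\tau_1,\tau_2)=\begin{cases}\Bigl(-\dfrac{m^2}d,\ \dfrac{m^2(m+1)}{4d}\Bigr),&m\text{ odd},\\[3mm]
\Bigl(-\dfrac{m(m-2)}d,\ \dfrac{m(m+1)(m-4)}{4d}\Bigr),&m\text{ even}.\end{cases}$$
With $j=k-m$,
$$T(f_k,f_1)=(\tau_1+j+1)f_{j+1},\qquad T(f_k,f_2)=\Bigl(\tau_2+(j+2)\tau_1+\tbinom{j+2}2\Bigr)f_{j+2}.$$
Take the isotropic triple $f_d,f_1,f_2$. For $m\ge4$ we have $T(f_1,f_2)=0$, and the cyclic sum is $f_2$ times
$$(\tau_1+m)(\tau_2+2\tau_1+1)-\Bigl(\tau_2+(m+1)\tau_1+\tbinom{m+1}2\Bigr)(\tau_1+2).$$
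This number equals
$$\frac{m^2}{4d^2}\,(2m^3-13m^2+19m-6)\quad\text{or}\quad\frac{m^2}{4d^2}\,(m+1)(2m^2-15m+10),$$
according as $m$ is odd or even. Neither polynomial has an integer root $m\ge4$. For $m=3$ the additional term $T(T(f_1,f_2),f_5)=\tau_1f_2$ makes the cyclic sum equal to $-\frac{72}{25}f_2\neq0$.
\end{proof}

\end{document}
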